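\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NP}{{\sf NP}}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\ssin}{\subsetneq_i}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}{Open Problem}

\title{Acyclic, Star and Injective Colouring:\\ Complete Dichotomies for $H$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper colouring is acyclic if no cycle is bichromatic, star if no path on four vertices is bichromatic, and injective if no path on three vertices is bichromatic. Bok, Jedli\v{c}kov\'a, Martin, Ochem, Paulusma and Smith determined the complexity of the three associated decision problems on $H$-free graphs for all but one graph~$H$ per problem. We settle the three missing cases. \textsc{Acyclic Colouring} is \NP-complete for $2P_2$-free graphs. \textsc{Star Colouring} is \NP-complete for split graphs, which answers a question of Lyons, and hence for $2P_2$-free graphs. \textsc{Injective Colouring} is \NP-complete for $(2P_1+P_4)$-free graphs. This gives a complete dichotomy for each problem. We also prove that for every fixed $k\geq 4$, \textsc{Star $k$-Colouring} and \textsc{Injective $k$-Colouring} are \NP-complete for bipartite graphs of arbitrarily large girth. Together, these results answer all five open problems of Bok et al.
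\end{abstract}

\section{Introduction}\label{s-intro}

We consider three variants of graph colouring on graph classes defined by one forbidden induced subgraph. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to~$H$. For a given problem, the goal is a \emph{dichotomy}: a theorem that says, for every graph $H$, whether the problem is polynomial-time solvable or \NP-complete on $H$-free graphs.

The model for such theorems concerns ordinary colouring. A \emph{$k$-colouring} of a graph assigns one of the colours $1,\ldots,k$ to each vertex so that adjacent vertices get different colours, and \textsc{Colouring} asks, given $G$ and $k$, whether $G$ has one. We write $P_n$ for the path on $n$ vertices, $G_1+G_2$ for a disjoint union, and $sG$ for $s$ disjoint copies of~$G$. The notation $F\ssi G$ means that $F$ is an induced subgraph of $G$, and $F\ssin G$ that it is a proper one. By a theorem of Kr\'al' et al.~\cite{KKTW01}, \textsc{Colouring} on $H$-free graphs is in {\sf P} when $H\ssi P_4$ or $H\ssi P_1+P_3$, and is \NP-complete for every other~$H$.

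A path or cycle, induced or not, is \emph{bichromatic} if its vertices use only two colours. A colouring is \emph{acyclic} if it has no bichromatic cycle. It is a \emph{star colouring} if it has no bichromatic path on four vertices, that is, if every component of the subgraph induced by two colours is a star. It is \emph{injective} if it has no bichromatic path on three vertices, that is, if any two vertices of the same colour are at distance at least~$3$. As in~\cite{BJMOPS}, injective colourings are required to be proper; they are also called distance-$2$ colourings or $L(1,1)$-labellings.

\begin{center}
\fbox{\begin{minipage}{.95\textwidth}
\textsc{Acyclic / Star / Injective Colouring}\\[2pt]
\begin{tabular}{rl}
\textit{Instance:} & A pair $(G,k)$, where $G$ is a graph and $k$ is a positive integer.\\
\textit{Question:} & Is there an acyclic / star / injective $k$-colouring of $G$?
\end{tabular}
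\end{minipage}}
\end{center}

\noindent
Fixing $k$ gives the problems \textsc{Acyclic $k$-Colouring}, \textsc{Star $k$-Colouring} and \textsc{Injective $k$-Colouring}. All these problems belong to \NP, so our proofs only address hardness.

\paragraph*{Known Results}
Bok et al.~\cite{BJMOPS} obtained dichotomies for all three problems when $k$ is fixed. For $k$ part of the input, they combined their own results with earlier ones, including Lyons' algorithms for $P_4$-free graphs~\cite{Ly11}, to prove the following for $H$-free graphs~\cite[Theorems~1--3]{BJMOPS}.
\begin{enumerate}
\item[(K1)] \textsc{Acyclic Colouring} and \textsc{Star Colouring} are polynomial-time solvable if $H\ssi P_4$. Both are \NP-complete if $H\not\ssi P_4$ and $H\neq 2P_2$.
\item[(K2)] \textsc{Injective Colouring} is polynomial-time solvable if $H\ssin 2P_1+P_4$. It is \NP-complete if $H\not\ssi 2P_1+P_4$.
\end{enumerate}
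They posed the cases $H=2P_1+P_4$ and $H=2P_2$ as their Open Problems~3 and~4.

Their Open Problem~5, due to Lyons~\cite{Ly09}, asks for the complexity of \textsc{Star Colouring} on \emph{split} graphs, whose vertex set is the disjoint union of a clique and an independent set. Split graphs are $2P_2$-free. A split graph with clique number $\omega$ needs either $\omega$ or $\omega+1$ colours in a star colouring. Ben\'itez-Bobadilla et al.~\cite{BCHLT26} recently characterized the split graphs that have a star colouring with four or five colours; they also record the case $H=2P_2$ as open.

The remaining two open problems of~\cite{BJMOPS} concern the \emph{girth}, the length of a shortest cycle. For all $k,g\geq 3$, \textsc{Acyclic $k$-Colouring} is \NP-complete for bipartite graphs of girth at least~$g$~\cite{BJMOPS}. \textsc{Star $3$-Colouring} is \NP-complete for girth at least~$g$~\cite{BJMOPS}, and Shalu and Antony~\cite{SA22} showed that this holds even for planar bipartite graphs of maximum degree~$3$. For $k\geq 4$, both \textsc{Star $k$-Colouring}~\cite{ACKKR04} and \textsc{Injective $k$-Colouring}~\cite{BJMOPS} are \NP-complete for bipartite graphs. Dvo\v{r}\'ak, \v{S}krekovski and Tancer~\cite{DST08} proved that \textsc{Injective $4$-Colouring} is \NP-complete for subcubic planar graphs of girth~$9$. Open Problems~1 and~2 of~\cite{BJMOPS} ask for the complexity of injective and star colouring with $k\geq 4$ colours for every lower bound $g\geq 5$ on the girth.

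\paragraph*{Our Complexity Results and Methodology}
We solve all five problems. In each case the answer is \NP-completeness.

For \textsc{Acyclic Colouring} we encode $3$-colouring in a graph whose vertex set splits into a clique and a set inducing a complete bipartite graph. Acyclicity forces almost every vertex of the clique to share its colour with a prescribed partner, and such a pair acts as an edge constraint.

For \textsc{Star Colouring} on split graphs, each vertex of the independent set has to select the colour of a non-neighbour in the clique. The difficulty is that any two such vertices must have a common non-neighbour, so we cannot give them disjoint sets of options. We overcome this with a gadget based on a regular tournament. A counting argument makes the gadget rigid, and it then prevents each vertex from taking an option meant for another.

For \textsc{Injective Colouring}, every colour class of a connected $(2P_1+P_4)$-free graph is small, and classes of size at most~$2$ can be optimized by a matching algorithm (see~\cite{BJMOPS}). We join two cliques through a complete multipartite graph, using neighbourhoods that are nested in opposite directions. The nesting excludes $2P_1+P_4$, while classes of size~$3$ couple two matching problems strongly enough to express satisfiability.

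For the results on girth we use gadgets whose behaviour follows from their degrees alone, by counting. Such gadgets can be replaced by covers of large girth, which we construct in Section~\ref{s-gen}. For star colouring, the gadget comes from the work of Shalu and Antony~\cite{SA22,AS25} on regular graphs.

Sections~\ref{s-acyclic}--\ref{s-injective} prove the following three theorems, which Table~\ref{t-table} compares with the dichotomy for \textsc{Colouring}.

\begin{theorem}\label{t-acyclic}
For every graph $H$, {\sc Acyclic Colouring} on $H$-free graphs is polynomial-time solvable if $H\ssi P_4$ and \NP-complete otherwise.
\end{theorem}

\begin{theorem}\label{t-star}
The following statements hold.
\begin{enumerate}
\item[(i)] For every graph $H$, {\sc Star Colouring} on $H$-free graphs is polynomial-time solvable if $H\ssi P_4$ and \NP-complete otherwise. It is also \NP-complete for split graphs.
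\item[(ii)] For all $k\geq 3$ and $g\geq 3$, {\sc Star $k$-Colouring} is \NP-complete for bipartite graphs of girth at least~$g$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t-injective}
The following statements hold.
\begin{enumerate}
\item[(i)] For every graph $H$, {\sc Injective Colouring} on $H$-free graphs is polynomial-time solvable if $H\ssin 2P_1+P_4$ and \NP-complete otherwise.
\item[(ii)] For all $k\geq 4$ and $g\geq 3$, {\sc Injective $k$-Colouring} is \NP-complete for bipartite graphs of girth at least~$g$.
\end{enumerate}
\end{theorem}

\noindent
The bounds on $k$ are best possible, since \textsc{Star $2$-Colouring} and \textsc{Injective $3$-Colouring} are easy on all graphs.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
 & polynomial time & \NP-complete & case settled here\\
\hline
\textsc{Colouring}~\cite{KKTW01} & $H\ssi P_4$ or $H\ssi P_1+P_3$ & all other $H$ & \\
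\textsc{Acyclic Colouring} & $H\ssi P_4$ & all other $H$ & $2P_2$\\
\textsc{Star Colouring} & $H\ssi P_4$ & all other $H$ & $2P_2$\\
\textsc{Injective Colouring} & $H\ssin 2P_1+P_4$ & all other $H$ & $2P_1+P_4$\\
\hline
\end{tabular}
\caption{The dichotomies for $H$-free graphs when $k$ is part of the input.}\label{t-table}
\end{table}

\section{A General Construction}\label{s-gen}

A graph $F$ is a \emph{cover} of a graph $Q$ if there is a surjective map $\varphi:V(F)\to V(Q)$ that maps the neighbourhood of each vertex $v$ bijectively onto the neighbourhood of $\varphi(v)$. Covers preserve degrees, and a cover of a cover of $Q$ is a cover of~$Q$. The next lemma is folklore; we include the standard proof.

\begin{lemma}\label{l-cover}
For every $g\geq 3$, every graph has a finite bipartite cover of girth at least~$g$.
\end{lemma}

\begin{proof}
For a graph $Q=(V,E)$, let $Q'$ have vertex set $V\times\mathbb{Z}_2^E$. For every edge $uv$ and every $z\in\mathbb{Z}_2^E$, join $(u,z)$ to $(v,z+\mathbf{1}_{uv})$, where $\mathbf{1}_{uv}$ is the unit vector of $uv$. Projection onto $V$ shows that $Q'$ covers~$Q$.

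A cycle of $Q'$ projects to a closed walk in $Q$ that uses every edge an even number of times. Hence $Q'$ is bipartite. The two neighbours of a vertex on the cycle have different projections, so the edges of the walk form a subgraph of minimum degree at least~$2$. This subgraph contains a cycle, each edge of which is used at least twice. Thus the girth of $Q'$ is at least twice that of~$Q$. Applying the construction $g$ times proves the lemma.
\end{proof}

\noindent
We only apply Lemma~\ref{l-cover} when $Q$ and $g$ are fixed, so the cover has constant size.

\section{Acyclic Colouring}\label{s-acyclic}

Theorem~\ref{t-acyclic} needs one new lemma.

\begin{lemma}\label{l-2p2}
{\sc Acyclic Colouring} is \NP-complete for $2P_2$-free graphs.
\end{lemma}

\begin{proof}
We reduce from \textsc{$3$-Colouring}~\cite{GJ79}. Let $G=(V,E)$ be a graph. Let $E^*$ consist of four distinct copies of each edge of $G$, and put $m=|E^*|$. The graph $G'$ has
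\begin{itemize}
\item a clique $A=\{a_e: e\in E^*\}$,
\item an independent set $B=\{b_e:e\in E^*\}$, and
\item an independent set $I$ consisting of $V$ and $m+4$ further vertices.
\end{itemize}
We add all edges between $B$ and $I$, and the edge $a_eb_f$ whenever $e\neq f$. Finally, if $e$ is a copy of $uv$, we add the edges $a_eu$ and $a_ev$.

Suppose that two edges of $G'$ induce a $2P_2$. As $A$ is a clique, one of them has no end in $A$, so it is of the form $b_ev$ with $v\in I$. Now $v$ is adjacent to all of $B$, and $b_e$ is adjacent to all of $I$ and all of $A\setminus\{a_e\}$. Only $a_e$ can be non-adjacent to both, which leaves no room for the second edge. Hence $G'$ is $2P_2$-free.

We claim that $G$ has a $3$-colouring if and only if $G'$ has an acyclic $(m+3)$-colouring.

First suppose that $G$ has a $3$-colouring. Extend it to $I$ arbitrarily, with the same three colours. For each $e\in E^*$, give $a_e$ and $b_e$ a common new colour. This is an $(m+3)$-colouring of $G'$. Since $I$ is independent, a bichromatic cycle would use the colour of some pair $\{a_e,b_e\}$. It would thus have length~$4$ and consist of $a_e$, $b_e$ and two common neighbours of the same colour. These cannot be $a_f$ and $b_f$, because $b_e$ is not adjacent to $b_f$. They cannot lie in $I$, because the only neighbours of $a_e$ in $I$ are the ends of $e$, which have different colours. So the colouring is acyclic.

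Now suppose that $c$ is an acyclic $(m+3)$-colouring of $G'$. As $|I|>m+3$, two vertices of $I$ have the same colour. Both are adjacent to all of $B$, so the vertices of $B$ have $m$ different colours. Call the other three colours \emph{spare}. All vertices of $I$ have spare colours, and at most three vertices of the clique $A$ do.

Let $uv\in E$. For one of the four copies $e$ of $uv$, the colour of $a_e$ is not spare, so it appears on $B$. The only non-neighbour of $a_e$ in $B$ is $b_e$, so $c(a_e)=c(b_e)$. As the cycle $a_eub_ev$ is not bichromatic, $c(u)\neq c(v)$. Hence the restriction of $c$ to $V$ is a $3$-colouring of~$G$.
\end{proof}

\noindent
{\bf Theorem~\ref{t-acyclic} (restated).}
\emph{For every graph $H$, {\sc Acyclic Colouring} on $H$-free graphs is polynomial-time solvable if $H\ssi P_4$ and \NP-complete otherwise.}

\begin{proof}
Apply Lemma~\ref{l-2p2} if $H=2P_2$, and (K1) if $H\neq 2P_2$.
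\end{proof}

\section{Star Colouring}\label{s-star}

We begin with split graphs. Let the vertex set of $G$ be partitioned into a clique $K$ and an independent set $I$. The \emph{list} $L(v)$ of a vertex $v\in I$ is the set of its non-neighbours in~$K$. A \emph{selection} is a map $f:I\to K$ such that $f(v)\in L(v)$ for every $v\in I$, and
\begin{equation}\label{e-sel}
f(u)\in L(v)\quad\text{or}\quad f(v)\in L(u)\qquad\text{for all distinct }u,v\in I.
\end{equation}

\begin{lemma}\label{l-selection}
The split graph $G$ has a star $|K|$-colouring if and only if it has a selection.
\end{lemma}

\begin{proof}
In a $|K|$-colouring, each colour appears exactly once on $K$. Up to renaming colours, these colourings therefore correspond to the maps $f:I\to K$ with $f(v)\in L(v)$ for all $v$, where $v$ receives the colour of $f(v)$.

A bichromatic path on four vertices has at most two vertices in $K$, and at most two in the independent set $I$. So it consists of two vertices $u,v\in I$ of different colours, together with $f(u)$ and $f(v)$. The only possible edges among these vertices are $uf(v)$, $f(v)f(u)$ and $f(u)v$. Hence such a path exists if and only if~\eqref{e-sel} fails for some pair.
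\end{proof}

\begin{lemma}\label{l-split}
{\sc Star Colouring} is \NP-complete for split graphs.
\end{lemma}

\begin{proof}
We reduce from \textsc{$3$-Satisfiability}, where every clause involves three distinct variables~\cite{GJ79}. Let $\Phi$ be an instance with at least one clause. Number its variables and clauses together as $1,\ldots,s$; note that $s\geq 4$.

We associate a set $D_i$ of \emph{options} with each number $i$. The options of a variable $x$ are $(x,\text{true})$ and $(x,\text{false})$. The options of a clause $C$ are the pairs $(C,\ell)$, where $\ell$ is a literal of~$C$. Two options $(x,\tau)$ and $(C,\ell)$ \emph{clash} if $\ell$ is a literal of $x$ that is false when $x$ has value~$\tau$. No other options clash. Then $\Phi$ is satisfiable if and only if we can choose one option from each $D_i$ so that no two chosen options clash. Moreover, there is no clash within a set $D_i$, and there is at most one clashing pair between any two sets $D_i$ and $D_j$.

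Let $D=D_1\cup\dots\cup D_s$ and let $Z=\mathbb{Z}_{2s+1}$. For $i\in\{1,\ldots,s\}$ put
\[
S_i=\{0,1,\ldots,s+1\}\setminus\{i\}\subseteq Z .
\]
Each $S_i$ has $s+1$ elements. It does not consist of cyclically consecutive elements of $Z$, since it contains $0$ and $s+1$ but neither $i$ nor $s+2$.

We define a split graph $G$ with clique $K=Z\cup D$ and independent set $I=\{r_t:t\in Z\}\cup\{v_1,\ldots,v_s\}$ by specifying the lists:
\begin{align*}
L(r_t)&=\{t,t+1,\ldots,t+s\}\ \cup \bigcup_{i\,:\,t\notin S_i}D_i,\\
L(v_i)&=S_i\ \cup\ \{d\in D: d\text{ clashes with no option in }D_i\}.
\end{align*}
By Lemma~\ref{l-selection}, it suffices to show that $\Phi$ is satisfiable if and only if $G$ has a selection.

First suppose that $d_1\in D_1,\ldots,d_s\in D_s$ are options no two of which clash. Put $f(r_t)=t$ and $f(v_i)=d_i$. Each value lies in the corresponding list. We check~\eqref{e-sel}.
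\begin{itemize}
\item For $r_t$ and $r_{t'}$ with $t\neq t'$, one of $t-t'$ and $t'-t$ lies in $\{1,\ldots,s\}$. Hence $t\in L(r_{t'})$ or $t'\in L(r_t)$.
\item For $r_t$ and $v_i$, either $t\in S_i\subseteq L(v_i)$, or $t\notin S_i$ and then $d_i\in L(r_t)$.
\item For $v_i$ and $v_j$ with $i\neq j$, suppose that $d_i\notin L(v_j)$ and $d_j\notin L(v_i)$. Then both $d_i$ and $d_j$ belong to the unique clashing pair between $D_i$ and $D_j$, a contradiction.
\end{itemize}
So $f$ is a selection.

Now let $f$ be any selection of $G$. We prove two claims.

\medskip
\noindent
\emph{Claim 1. There is an $\varepsilon\in\{0,s\}$ such that $f(r_t)=t+\varepsilon$ for every $t\in Z$.}

\smallskip
\noindent
We count the ordered pairs $(t,t')\in Z^2$ with $f(r_t)\in L(r_{t'})$. As $f$ is a selection, there are at least
\[
(2s+1)+\binom{2s+1}{2}=(2s+1)(s+1)
\]
of them. On the other hand, each element of $Z$ lies in exactly $s+1$ of the lists $L(r_{t'})$, and each element of $D$ lies in exactly $s$ of them. Hence $f(r_t)\in Z$ for every~$t$.

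For $z\in Z$, the only element of $Z$ in both $L(r_{z-s})$ and $L(r_z)$ is $z$. By~\eqref{e-sel}, we have $f(r_{z-s})=z$ or $f(r_z)=z$. So the map $t\mapsto f(r_t)$ is onto $Z$ and thus a bijection, and $f(r_t)\in\{t,t+s\}$ for every~$t$. If $f(r_t)=t+s$ for some $t$, then $f(r_{t+s})\neq t+s$, and so $f(r_{t+s})=t+2s$. Since $s$ generates $Z$, repeating this argument shows that every element is shifted by~$s$. This proves Claim~1.

\medskip
\noindent
\emph{Claim 2. For every $i$, we have $f(v_i)\in D_i$.}

\smallskip
\noindent
By~\eqref{e-sel} and Claim~1, we have $t+\varepsilon\in S_i$ whenever $f(v_i)\notin L(r_t)$.

Suppose that $f(v_i)=z\in Z$. Then $z\in S_i$, and $z\notin L(r_t)$ for $t=z+1,\ldots,z+s$. So $S_i$ contains $\{z,\ldots,z+s\}$ if $\varepsilon=0$, and $\{z-s,\ldots,z\}$ if $\varepsilon=s$. As $|S_i|=s+1$, in both cases $S_i$ consists of cyclically consecutive elements, a contradiction.

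Hence $f(v_i)\in D_j$ for some $j$. Then $f(v_i)\notin L(r_t)$ for every $t\in S_j$, and so $S_j+\varepsilon\subseteq S_i$. The set $S_j$ contains $2$ or $3$, whereas $S_i$ contains neither $s+2$ nor $s+3$ (note that $s+3\leq 2s$). Therefore $\varepsilon=0$. Now $S_j\subseteq S_i$, which gives $j=i$. This proves Claim~2.

\medskip
\noindent
If $f(v_i)\in D_i$ and $f(v_j)\in D_j$ clashed, then $f(v_i)\notin L(v_j)$ and $f(v_j)\notin L(v_i)$, contrary to~\eqref{e-sel}. So no two of the options $f(v_1),\ldots,f(v_s)$ clash, and $\Phi$ is satisfiable.
\end{proof}

\noindent
All lists in this proof are non-empty, so $K$ is a maximum clique. It is thus \NP-complete to decide whether a split graph with clique number $\omega$ has a star $\omega$-colouring, although $\omega+1$ colours always suffice.

We turn to graphs of large girth. An orientation of a graph is \emph{compatible} with a colouring if, for every vertex $v$, each out-neighbour of $v$ has a colour that appears on no other neighbour of~$v$. Albertson et al.~\cite{ACKKR04} observed that a colouring is a star colouring if and only if it has a compatible orientation. Indeed, given a star colouring, we can orient every bichromatic star towards a centre. Conversely, neither direction is allowed for the middle edge of a bichromatic path on four vertices.

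The gadget in the next proof is a cover of the oriented line graph of a complete graph. Its star colourings, and more generally the star $(p+2)$-colourings of $2p$-regular graphs, were described by Shalu and Antony~\cite{SA22,AS25}. We need to know what such a graph forces on vertices outside it, and give a direct argument.

\begin{lemma}\label{l-stargirth}
For all $k\geq 4$ and $g\geq 3$, {\sc Star $k$-Colouring} is \NP-complete for bipartite graphs of girth at least~$g$.
\end{lemma}

\begin{proof}
Put $p=k-2\geq 2$. Let $Q$ be the graph whose vertices are the ordered pairs $(i,j)$ of distinct colours, with an edge oriented from $(i,j)$ to $(\ell,i)$ for every $\ell\notin\{i,j\}$. Give $(i,j)$ colour~$i$. Then $(i,j)$ has $p$ in-neighbours, all of colour $j$, and $p$ out-neighbours, one of each colour outside $\{i,j\}$. So $Q$ is $2p$-regular, and the orientation is compatible with the colouring.

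By Lemma~\ref{l-cover}, $Q$ has a bipartite cover $F$ of girth at least $g$. Fix a vertex $r$ of~$F$. Pulling back the colouring and orientation of $Q$, and permuting colours, gives the following property.
\begin{itemize}
\item[$(*)$] For any distinct colours $i$ and $j$, the graph $F$ has a $k$-colouring with a compatible orientation such that $r$ has colour $i$ and no out-neighbour of $r$ has colour~$j$.
\end{itemize}

We reduce from \textsc{$(k-1)$-Colouring} for graphs of girth at least $g$, which is \NP-complete as $k-1\geq 3$~\cite{EHK98,KL07}. Given such a graph $G$, subdivide every edge $uv$ by a new vertex $s_{uv}$. Then, for every $u\in V(G)$, add a copy $F_u$ of $F$ and identify its vertex $r$ with~$u$. Every cycle of the resulting graph $G'$ lies in the subdivision of $G$ or in one copy of~$F$. So $G'$ is bipartite and has girth at least~$g$.

First suppose that $G$ has a $(k-1)$-colouring $c$. Give each $s_{uv}$ colour $k$ and orient both its edges away from it. Colour and orient $F_u$ as in $(*)$, with $i=c(u)$ and $j=k$. The two out-neighbours of $s_{uv}$ have different colours, and no out-neighbour of $u$ has colour~$k$. So the orientation is compatible, and we have a star $k$-colouring of $G'$.

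Now suppose that $G'$ has a star $k$-colouring $c$, and fix a compatible orientation. Let $w$ be a vertex of some $F_u$. It has at least $2p>k-1$ neighbours, so two of them share a colour, and thus $w$ has an in-neighbour. The colour of $w$ and the colours of its in-neighbours do not appear on its out-neighbours, which have pairwise different colours. Hence $w$ has at most $k-2=p$ out-neighbours, and if it has exactly $p$, then all its in-neighbours have the same colour.

The graph $F_u$ has exactly $p\,|V(F)|$ edges. Consequently, each of its vertices has exactly $p$ out-neighbours, all of them in $F_u$. In particular, all vertices $s_{uv}$ adjacent to $u$ are in-neighbours of $u$, and they all have the same colour.

It follows that for each edge $uv$ of $G$, both $u$ and $v$ are out-neighbours of $s_{uv}$, so $c(u)\neq c(v)$. It also follows that, within a component of $G$ that has an edge, all subdivision vertices have the same colour. This colour does not appear on the original vertices of the component. So every component of $G$ has a $(k-1)$-colouring.
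\end{proof}

\noindent
{\bf Theorem~\ref{t-star} (restated).}
\emph{The following statements hold.}
\begin{enumerate}
\item[(i)] \emph{For every graph $H$, {\sc Star Colouring} on $H$-free graphs is polynomial-time solvable if $H\ssi P_4$ and \NP-complete otherwise. It is also \NP-complete for split graphs.}
\item[(ii)] \emph{For all $k\geq 3$ and $g\geq 3$, {\sc Star $k$-Colouring} is \NP-complete for bipartite graphs of girth at least~$g$.}
\end{enumerate}

\begin{proof}
Lemma~\ref{l-split} covers split graphs. These are $2P_2$-free, so it also covers $H=2P_2$. The rest of (i) is~(K1). For $k=3$, statement (ii) is the result of Shalu and Antony~\cite{SA22} quoted in Section~\ref{s-intro}. For $k\geq 4$ it is Lemma~\ref{l-stargirth}.
\end{proof}

\section{Injective Colouring}\label{s-injective}

We first treat fixed $k$. Bok et al.~\cite{BJMOPS} replace each edge by a gadget that copies the colour of each end to a new neighbour of the other end. Their gadget contains $4$-cycles. We show that a cover of the complete graph $K_k$ with one edge removed has the same effect. The counting is of the kind used in parity lemmas for edge colouring, as in~\cite{Ho81}.

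\begin{lemma}\label{l-injgirth}
For all $k\geq 4$ and $g\geq 3$, {\sc Injective $k$-Colouring} is \NP-complete for bipartite graphs of girth at least~$g$.
\end{lemma}

\begin{proof}
We reduce from \textsc{Injective $k$-Colouring} for bipartite graphs, which is \NP-complete for every $k\geq 4$~\cite{BJMOPS}. By Lemma~\ref{l-cover}, $K_k$ has a bipartite cover $F$ of girth at least $g$. The graph $F$ is $(k-1)$-regular, and the covering map is an injective $k$-colouring of it. Fix an edge $ab$ of~$F$.

Given a bipartite graph $G$, replace every edge $uv$ by a copy of $F-ab$ together with the edges $ua$ and $bv$. As $a$ and $b$ lie on opposite sides of $F$, the resulting graph $G'$ is bipartite. A cycle of $G'$ either lies in one copy of $F-ab$ or passes through some copy from $a$ to $b$. Every path from $a$ to $b$ in $F-ab$ has at least $g-1$ edges, so $G'$ has girth at least~$g$.

First suppose that $c$ is an injective $k$-colouring of $G$. For each edge $uv$, take an injective $k$-colouring of $F$ and permute its colours so that $a$ gets $c(v)$ and $b$ gets $c(u)$. Use it on the copy for~$uv$. Every vertex of $G'$ now sees the same colours on its neighbours as it did in $G$ or in $F$. So we have an injective $k$-colouring of $G'$.

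Now suppose that $c$ is an injective $k$-colouring of $G'$, and consider the copy for an edge $uv$. Let $n_i$ be the number of its vertices of colour $i$. For $i\neq j$, let $d_{ij}$ count how many of the two pairs $(c(a),c(u))$ and $(c(b),c(v))$ are equal to $(i,j)$. Each vertex of the copy has degree $k-1$ in $G'$, so it has exactly one neighbour of every colour other than its own. Counting the edges of the copy with colours $i$ and $j$ in two ways gives
\[
n_i-d_{ij}=n_j-d_{ji}.
\]
If the numbers $n_i$ were not all equal, then $n_i\neq n_j$ would hold for at least $k-1\geq 3$ unordered pairs $\{i,j\}$. But $d_{ij}+d_{ji}>0$ holds for at most two unordered pairs. Hence all $n_i$ are equal, and $d_{ij}=d_{ji}$ for all $i\neq j$. This means that $c(a)=c(v)$ and $c(b)=c(u)$.

So each vertex of $G$ sees the same colours, with the same multiplicities, in $G$ as in $G'$. The restriction of $c$ to $V(G)$ is therefore an injective $k$-colouring of~$G$.
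\end{proof}

\noindent
For the case $H=2P_1+P_4$ we introduce a family of graphs. A \emph{bridge graph} of order $n$ has vertex set $W\cup X\cup Y$ and is built as follows.
\begin{itemize}
\item The set $W$ induces a complete $n$-partite graph with parts $W_j=\{b_j,a_j^1,a_j^2,a_j^3\}$ for $j=1,\ldots,n$.
\item The sets $X$ and $Y$ are cliques with no edges between them. Every $z\in X\cup Y$ has \emph{weights} $w_1(z),\ldots,w_n(z)\in\{0,1,2,3\}$.
\item A vertex $x\in X$ is adjacent to $a_j^h$ if and only if $h\leq w_j(x)$. A vertex $y\in Y$ is adjacent to $a_j^h$ if and only if $h>3-w_j(y)$. No $b_j$ has a neighbour in $X\cup Y$.
\end{itemize}

\begin{lemma}\label{l-bridge}
Every bridge graph is $(2P_1+P_4)$-free.
\end{lemma}

\begin{proof}
The set $W$ induces a complete multipartite graph, which is $P_4$-free. The set $W_j\cup X$ induces a split graph in which the neighbourhoods of the vertices of $W_j$ are linearly ordered by inclusion. An induced $P_4$ in it would have its middle vertices in $X$ and its ends in $W_j$, and these ends would have incomparable neighbourhoods. So $W_j\cup X$, and likewise $W_j\cup Y$, induces a $P_4$-free graph.

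Suppose that vertices $u,v$ and a path $P$ induce a $2P_1+P_4$. If $u,v\in X\cup Y$, then one lies in $X$ and the other in $Y$. Then $P$ lies in $W$, which is impossible. So we may assume that $u\in W_j$. Then $v$ and $P$ lie in $W_j\cup X\cup Y$. If $v\in X$, then $P$ lies in $W_j\cup Y$, and if $v\in Y$, then $P$ lies in $W_j\cup X$. Both are impossible. Hence $v\in W_j$, and at least one of $u,v$ is a vertex $a_j^h$.

No vertex of $P$ is adjacent to $a_j^h$. So the vertices of $P$ in $X$ can only be adjacent to $a_j^i$ for $i<h$, and those in $Y$ only for $i>h$. Thus no vertex of $W_j$ has a neighbour in both $V(P)\cap X$ and $V(P)\cap Y$. Since $W_j$ is independent and there are no edges between $X$ and $Y$, the connected graph $P$ cannot meet both $X$ and $Y$. So $P$ lies in $W_j\cup X$ or in $W_j\cup Y$, a contradiction.
\end{proof}

\begin{lemma}\label{l-2p1p4}
{\sc Injective Colouring} is \NP-complete for $(2P_1+P_4)$-free graphs.
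\end{lemma}

\begin{proof}
We reduce from \textsc{$3$-Satisfiability}. Let $\Phi$ have $m$ clauses of three literals each. By listing every clause twice, we may assume that $m\geq 2$ and that every variable occurs at least twice. Number the $n=3m$ occurrences of literals as $1,\ldots,n$, so that each occurrence belongs to exactly one clause. An occurrence is \emph{negative} if its literal is a negated variable, and \emph{positive} otherwise. Let $\pi$ be a permutation of $\{1,\ldots,n\}$ with one cycle for each variable, consisting of the occurrences of that variable. Then $\pi$ has no fixed point.

We construct a bridge graph $G$ of order $n$ with $|X|=|Y|=3n$. By Lemma~\ref{l-bridge}, it will be $(2P_1+P_4)$-free.

For each occurrence $j$ and each $\alpha\in\{1,2\}$ there are \emph{local} vertices $x_j^\alpha\in X$ and $y_j^\alpha\in Y$. They have weight $\alpha$ at position $j$ and weight $0$ at all other positions. In addition, each of $X$ and $Y$ has $n$ \emph{global} vertices.
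\begin{itemize}
\item For each clause $C$, the set $X$ contains a vertex $p_C$. It has weight $2$ at the three occurrences in $C$, and weight $3$ elsewhere.
\item The set $X$ contains $n-m$ \emph{filler} vertices, with weight $1$ at every position.
\item For each occurrence $j$, the set $Y$ contains a vertex $q_j$. It has weight $3$ outside $\{j,\pi(j)\}$, and
\[
w_j(q_j)=\begin{cases}1&\text{if $j$ is positive,}\\ 2&\text{if $j$ is negative,}\end{cases}
\qquad
w_{\pi(j)}(q_j)=\begin{cases}2&\text{if $\pi(j)$ is positive,}\\ 1&\text{if $\pi(j)$ is negative.}\end{cases}
\]
\end{itemize}
Call two vertices \emph{far} if their distance in $G$ is at least~$3$. A colouring is injective if and only if any two vertices of the same colour are far.

\medskip
\noindent
\emph{Claim 1. The following statements hold.}
\begin{enumerate}
\item[(a)] \emph{No vertex is far from a vertex $a_j^h$.}
\item[(b)] \emph{The vertices of $X\cup Y$ that are far from $b_j$ are exactly $x_j^1,x_j^2,y_j^1,y_j^2$.}
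\item[(c)] \emph{Vertices $x\in X$ and $y\in Y$ are far if and only if $w_j(x)+w_j(y)\leq 3$ for every $j$.}
\end{enumerate}
The set $W$ induces a graph of diameter~$2$. Moreover, $a_j^h$ has a neighbour in each of the cliques $X$ and $Y$, namely $p_C$ for a clause $C$ not containing occurrence $j$, and $q_i$ for some $i$ with $j\notin\{i,\pi(i)\}$. This proves~(a). The neighbourhood of $b_j$ is $W\setminus W_j$, and $z\in X\cup Y$ has a neighbour in $W_i$ if and only if $w_i(z)\geq 1$. As all weights of global vertices are positive, (b) follows. Finally, $x$ and $y$ are non-adjacent, and their common neighbours are the vertices $a_j^h$ with $3-w_j(y)<h\leq w_j(x)$. This proves~(c).

\medskip
\noindent
Given a truth assignment, define its \emph{associated permutation} $\sigma$ by $\sigma(j)=j$ if the variable of occurrence $j$ is true, and $\sigma(j)=\pi(j)$ if it is false.

\medskip
\noindent
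\emph{Claim 2. Every permutation $\sigma$ with $\sigma(j)\in\{j,\pi(j)\}$ for all $j$ is associated with a truth assignment. Under this assignment, $w_{\sigma(j)}(q_j)=1$ if the literal at $\sigma(j)$ is true, and $w_{\sigma(j)}(q_j)=2$ if it is false.}

\smallskip
\noindent
If $\sigma(j)=\pi(j)$, then $\sigma(\pi(j))\neq\pi(j)$, so $\sigma(\pi(j))=\pi(\pi(j))$. Hence, on each cycle of $\pi$, the permutation $\sigma$ is either the identity or equal to $\pi$. This proves the first statement. The second is immediate from the weights of $q_j$.

\medskip
\noindent
We now show that $\Phi$ is satisfiable if and only if $G$ has an injective $6n$-colouring.

First suppose that $\Phi$ has a satisfying assignment, with associated permutation $\sigma$. Give each of the $3n$ vertices $a_j^h$ a colour of its own. For each occurrence $j$, put $i=\sigma^{-1}(j)$ and form two colour classes:
\[
\begin{array}{llll}
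\{b_j,x_j^1,y_j^2\} & \text{and} & \{x_j^2,q_i\} & \text{if the literal at $j$ is true,}\\[3pt]
\{b_j,x_j^2,y_j^1\} & \text{and} & \{x_j^1,q_i\} & \text{if the literal at $j$ is false.}
\end{array}
\]
By Claims~1 and~2, the vertices in each of these classes are pairwise far. For each $j$, one local vertex of $Y$ is still uncoloured, and it is $y_j^1$ if the literal at $j$ is true. For each clause $C$, choose an occurrence $j$ in $C$ whose literal is true and form the class $\{p_C,y_j^1\}$. Pair the remaining $n-m$ local vertices of $Y$ with the filler vertices in any way. By Claim~1(c), all these pairs are far. We have obtained an injective colouring with $3n+2n+n=6n$ colours.

Now suppose that $G$ has an injective $6n$-colouring. By Claim~1(a), each vertex $a_j^h$ has a colour of its own. This leaves $3n$ colours, and each of them appears exactly once on $X$ and exactly once on $Y$, as these are cliques of size $3n$.

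By Claim~1(b), the colour of $b_j$ appears on one of $x_j^1,x_j^2$ and on one of $y_j^1,y_j^2$. Let $x_j^{\alpha_j}$ and $y_j^{\beta_j}$ be the other two of these four vertices, and call them \emph{free}. Since $x_j^{3-\alpha_j}$ and $y_j^{3-\beta_j}$ have the same colour, Claim~1(c) gives $(3-\alpha_j)+(3-\beta_j)\leq 3$, that is,
\begin{equation}\label{e-free}
\alpha_j+\beta_j\geq 3 .
\end{equation}

Every $q_j$ has a weight equal to $3$, and all weights of the global vertices of $X$ are positive. So no two global vertices have the same colour. Hence each global vertex shares its colour with a free vertex of the other clique.

Let $q_j$ share its colour with the free vertex of $X$ that belongs to occurrence $\sigma(j)$. Then $\sigma$ is a permutation. Claim~1(c) gives $w_{\sigma(j)}(q_j)\leq 2$, so $\sigma(j)\in\{j,\pi(j)\}$. By Claim~2, $\sigma$ is associated with a truth assignment.

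Let $C$ be a clause, and let $y_j^{\beta_j}$ be the free vertex with the colour of $p_C$. From $w_j(p_C)+\beta_j\leq 3$ we see that occurrence $j$ belongs to $C$ and that $\beta_j=1$. By~\eqref{e-free}, $\alpha_j=2$. Thus $x_j^2$ has the same colour as $q_i$, where $i=\sigma^{-1}(j)$. This forces $w_j(q_i)=1$, so the literal at $j$ is true by Claim~2. Hence every clause is satisfied.
\end{proof}

\noindent
{\bf Theorem~\ref{t-injective} (restated).}
\emph{The following statements hold.}
\begin{enumerate}
\item[(i)] \emph{For every graph $H$, {\sc Injective Colouring} on $H$-free graphs is polynomial-time solvable if $H\ssin 2P_1+P_4$ and \NP-complete otherwise.}
\item[(ii)] \emph{For all $k\geq 4$ and $g\geq 3$, {\sc Injective $k$-Colouring} is \NP-complete for bipartite graphs of girth at least~$g$.}
\end{enumerate}

\begin{proof}
For (i), apply Lemma~\ref{l-2p1p4} if $H=2P_1+P_4$, and (K2) otherwise. Statement~(ii) is Lemma~\ref{l-injgirth}.
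\end{proof}

\section{Conclusions}\label{s-con}

Together with the results of Bok et al.~\cite{BJMOPS}, our theorems determine the complexity of acyclic, star and injective colouring on $H$-free graphs for every $H$, whether or not $k$ is fixed. In particular, \textsc{Acyclic Colouring} and \textsc{Star Colouring} have the same dichotomy. They differ on split graphs: these have no induced even cycle, so all their colourings are acyclic and the first problem is easy, while the second is \NP-complete.

A natural next step is to forbid two induced subgraphs. \textsc{Injective Colouring} is \NP-complete for $5P_1$-free graphs~\cite{BJMOPS}. Bridge graphs are $7P_1$-free, but those in Lemma~\ref{l-2p1p4} contain an induced $6P_1$.

\begin{open}
What is the complexity of {\sc Injective Colouring} on graphs that are both $(2P_1+P_4)$-free and $sP_1$-free, for $s\in\{5,6\}$?
\end{open}

\noindent
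\textsc{Star $k$-Colouring} is \NP-complete for bipartite graphs of maximum degree~$k$~\cite{SA22}. The graphs in Lemma~\ref{l-stargirth} have vertices of degree greater than $2k-4$.

\begin{open}
For $k\geq 4$, what is the least $d$ such that, for every $g$, {\sc Star $k$-Colouring} is \NP-complete for graphs of maximum degree at most $d$ and girth at least~$g$?
\end{open}

\end{document}
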